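# Zero-cycles over the totally real and totally $p$-adic numbers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$. Let $CH_0(X)$ be the Chow group of zero-cycles on $X$, and $A_0(X)$ the subgroup of classes of degree zero. For $n\ge 2$ consider the localization map
$$CH_0(X)/n\longrightarrow \prod_v CH_0(X_{k_v})/n. \tag{1.1}$$
By global reciprocity, its image is orthogonal to the $n$-torsion of the Brauer group of $X$.

For rational points, reciprocity does not tell the whole story. Skorobogatov [Sk] showed that the Manin obstruction is insufficient, and Poonen [P] did the same for its refinement by étale coverings. It is now known that no algorithm decides the existence of rational points over $\mathbf Q$ ([O], [BB]).

For zero-cycles one expects the opposite. The conjectures of Colliot-Thélène and Sansuc [CS], Kato and Saito [KS2], and Colliot-Thélène [CT] predict that (1.1) is governed by cohomology for *every* $X$. In particular, as is pointed out in [Sk], the surface constructed there should have a point of odd degree.

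The image of (1.1) is understood for curves whose Jacobian has finite Tate–Shafarevich group [Sa], and for many fibrations into rationally connected varieties [HW]. The kernel is less accessible. To control it one has to divide a cycle by $n$, that is, to construct rational equivalences on a variety which may contain no rational curve. For results over finite fields and global function fields see [KS1], [Sc], [ScS] and [TX].

The aim of this note is to determine the image and the kernel of (1.1) for all $X$, when $k$ is replaced by its maximal extension in which a given finite set of places $S$ splits completely. Examples are the field of totally real numbers and the field of totally $p$-adic numbers. Passing to such a field does not change the local groups at $S$.

The image is easily found from a theorem of Moret-Bailly. Our main result identifies the kernel with a group of torsors under $\pi_1^{ab}(\overline X)/n$. Thus the only obstruction to the Hasse principle for divisibility of zero-cycles comes from abelian étale coverings. In terms of number fields the simplest case reads as follows.

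*Suppose that $H^1(\overline X,\mathbf Z/n)=0$. If a zero-cycle on $X$ is divisible by $n$ in $CH_0(X_{k_v})$ for all $v\in S$, then it becomes divisible by $n$ over a finite extension of $k$ in which all places of $S$ split completely.*

This applies, for instance, to all K3 surfaces and to all smooth complete intersections of dimension at least two. We assume neither the finiteness of Tate–Shafarevich groups nor the Tate conjecture. On the other hand, we have no control over the degree of the extension, so we do not prove the conjectures over $k$ itself.

The proof replaces an arbitrary rational equivalence modulo $n$ by an $n$-th root of a line bundle on a single smooth curve, and shows that such roots form an irreducible family. Smoothing of reducible curves over local fields was used by Kollár [K] for rationally connected varieties. Here the curves are instead members of a linear system, and the roots deform because they are étale over the base. Their behaviour at the nodes is familiar from the theory of limit roots [CCC]. The use of monodromy of hyperplane sections to construct cycles follows Schoen [Sc].

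We state the theorem in Section 2. In Section 3 we deduce its main part from a geometric statement valid over any field of characteristic zero. This statement is proved in Section 4.

## 2. The image and the kernel of the localization map

Fix $n\ge2$. For the moment let $k$ be any field of characteristic zero, and let $X$ be a smooth, projective, geometrically integral $k$-variety of positive dimension. A bar denotes base change to an algebraic closure. We identify finite Galois sets with finite étale schemes.

For a finite closed subset $\Sigma\subset X$ put
$$H_1(\overline X,\overline\Sigma)=\operatorname{Hom}\big(H^1_c(\overline X\setminus\overline\Sigma,\mathbf Z/n),\mathbf Z/n\big),\qquad M=H_1(\overline X)=\pi_1^{ab}(\overline X)/n .$$
These groups are covariant for morphisms of pairs. There is an exact sequence of Galois modules
$$0\to M\to H_1(\overline X,\overline\Sigma)\xrightarrow{\ \partial\ }(\mathbf Z/n)[\overline\Sigma]\xrightarrow{\ \deg\ }\mathbf Z/n .$$

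Let $z$ be a zero-cycle of degree divisible by $n$, supported on $\Sigma$. Then
$$T(z)=T_X(z)=\partial^{-1}(z)$$
is a $k$-torsor under $M$. It depends only on $z$ modulo $n$, does not change when $\Sigma$ is enlarged, and commutes with extension of the ground field. The torsor $T(z+z')$ is the contracted product of $T(z)$ and $T(z')$.

For a smooth projective curve $C$, Poincaré duality gives $H_1(\overline C,\overline\Sigma)=H^1(\overline C\setminus\overline\Sigma,\mu_n)$. We choose the sign so that $\partial$ sends the Kummer class of a function to its divisor. If $C$ is geometrically connected, then
$$T_C(z)=\{\mathcal L\in \operatorname{Pic}(\overline C):\ \mathcal L^{n}\simeq\mathcal O(z)\}, \tag{2.1}$$
where a function with divisor $z-nE$ corresponds to $\mathcal O(E)$.

Let $F$ be an extension of $k$. A *relation for $z$ over $F$* consists of a smooth projective $F$-curve $D$, possibly disconnected, a morphism $g:D\to X_F$, and an invertible rational function $f$ on $D$, such that the cycles $g_*\operatorname{div}(f)$ and $z_F$ are congruent modulo $n$. A relation exists if and only if the class of $z$ lies in $nCH_0(X_F)$.

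The image under $g_*$ of the Kummer class of $f$ is an $F$-point of $T(z)$, which we call the *invariant* of the relation. A point of $T(z)(F)$ is *algebraic over $F$* if it is the invariant of a relation over $F$.

Relations can be added, by taking disjoint unions, and negated, by inverting $f$. Hence the algebraic points of $T(0)(F)=M(F)$ form a subgroup $M(F)^{alg}$. The set of algebraic points of $T(z)(F)$ is either empty or an orbit of this subgroup.

Now let $k$ be a number field and $S$ a non-empty finite set of its places. Let $K$ be the maximal algebraic extension of $k$ in which all places of $S$ split completely. The letter $w$ always denotes a place of $K$ above $S$. We shall use the following result ([MB], Thm. 1.3).

**(MB)** *Let $V$ be a smooth geometrically integral $k$-variety, and let $\Omega_v\subset V(k_v)$, $v\in S$, be non-empty open subsets. Then $V$ has a $K$-point whose image in $V(K_w)=V(k_v)$ lies in $\Omega_v$ for all $v\in S$ and all $w\mid v$.*

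The field $K$ does not change if $k$ is replaced by a finite extension $k'\subset K$, and $S$ by the set of places above it. So we may assume that any given finite amount of data over $K$ is defined over $k$. A family of local objects indexed by the places $w$ is *locally constant* if it comes from a family indexed by the places above $S$ of such a field $k'$. We write $\prod'_w$ for the group of locally constant families.

Let $X$ be a smooth, projective, geometrically integral $K$-variety of positive dimension, and put $X_w=X\times_KK_w$. A *marked torsor* is a $K$-torsor $T$ under $M$, together with a locally constant choice of an $M(K_w)^{alg}$-orbit in each $T(K_w)$. The isomorphism classes of marked torsors form an abelian group $\mathcal H(X,n)$. By definition it fits into the exact sequence
$$M(K)\to{\prod_w}'\,M(K_w)/M(K_w)^{alg}\to\mathcal H(X,n)\to H^1(K,M)\to\prod_wH^1(K_w,M).$$

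Put
$$\mathrm{Sha}(X,n)=\operatorname{Ker}\Big[CH_0(X)/n\to\prod_wCH_0(X_w)/n\Big].$$
If $z$ represents an element of this group, then $T(z)$ is marked by its algebraic local points. A relation for $z$ over $K$ trivializes this marked torsor. We therefore obtain a homomorphism
$$\mathrm{Sha}(X,n)\longrightarrow\mathcal H(X,n). \tag{2.2}$$

**Theorem.** (a) *Let $(z_w)$ be a locally constant family of zero-cycles on the $X_w$, all of the same degree $\delta$. Then there is a zero-cycle of degree $\delta$ on $X$ whose class in $CH_0(X_w)/n$ is that of $z_w$ for every $w$.*

(b) *The map (2.2) is an isomorphism.*

(c) *Let $C\subset X$ be a smooth geometrically integral curve such that $H_1(\overline C)\to M$ is surjective, for example a complete intersection of ample divisors. Then $\mathrm{Sha}(C,n)\to \mathrm{Sha}(X,n)$ is surjective.*

*Proof.* (a) We may assume that $X$ is defined over $k$ and that the family comes from cycles $z_v$, $v\in S$. Fix a closed point $P$ of $X$. For each $v$ choose a smooth geometrically integral $k_v$-curve through $P$ and the support of $z_v$. By Riemann–Roch and Bertini, for large $m$ each $z_v+mP$ is rationally equivalent to a reduced effective cycle.

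These cycles have the same degree $e$. They are $k_v$-points of the variety of reduced subschemes of $X$ of length $e$, which is smooth and geometrically integral. The class in $CH_0(X_{k_v})/n$ is a locally constant function on the $k_v$-points of this variety ([W], Lemme 1.8). It remains to apply (MB) and subtract $mP$.

(b) and (c). We show here that the composite map $\mathrm{Sha}(C,n)\to\mathcal H(X,n)$ is surjective. Both assertions then follow from the injectivity of (2.2), which is proved in Section 3.

Let $J$ be the Jacobian of $C$, and let $V$ be the kernel of $J[n]=H_1(\overline C)\to M$. Multiplication by $n$ factors through an $M$-torsor $\rho:J/V\to J$. By (2.1) we have $T_X(z)=\rho^{-1}([z])$ for every divisor $z$ of degree zero on $C$.

Take a marked torsor $T$, and a locally constant family of points $t_w\in T(K_w)$ in the marked orbits. Let $I$ be the variety of pairs $(a,\iota)$, where $a\in J$ and $\iota:\rho^{-1}(a)\to T$ is an isomorphism of torsors. It is a twisted form of $J/V$, so it is smooth and geometrically integral.

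Over $K_w$ there is an étale morphism $J\to I$. It sends $b$ to $(nb,\iota)$, where $\iota$ maps the image of $b$ in $J/V$ to $t_w$. The classes of $K_w$-rational divisors form an open subgroup of $J(K_w)$, and its image in $I(K_w)$ is open. By (MB) there is a point $(a,\iota)\in I(K)$ lying in all these images.

Add to $a$ the class of a $K$-rational divisor of large degree. The effective divisors in the resulting class form a Severi–Brauer variety with points in every $K_w$. By (MB) it has a $K$-point, so $a$ is the class of a $K$-rational divisor $z$.

By construction $z$ is divisible by $n$ in each $\operatorname{Pic}(C_{K_w})$, and $\iota$ sends the invariant of the corresponding relation to $t_w$. Thus $z$ defines an element of $\mathrm{Sha}(C,n)$ which maps to the given marked torsor. QED

**Corollary 1.** *If $H^1(\overline X,\mathbf Z/n)=0$, then $A_0(X)/n\to\prod'_wA_0(X_w)/n$ is an isomorphism.*

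*Proof.* Here $M=0$, so $\mathcal H(X,n)=0$. Over any field, $A_0/n$ is a subgroup of $CH_0/n$. Now apply (a) and (b). QED

**Corollary 2.** *Suppose that $\pi_1^{ab}(\overline X)=0$.*

(i) *Let $K$ be the field of totally real numbers, and let $s_w$ be the number of connected components of $X(K_w)$. Then $A_0(X)$ is the direct sum of a divisible group and $\prod'_w(\mathbf Z/2)^{\max(s_w-1,0)}$.*

(ii) *Let $K$ be the field of totally $p$-adic numbers, and suppose that each $X_w$ has a smooth projective model over $\mathbf Z_p$. Then $A_0(X)$ is divisible by every integer prime to $p$.*

*Proof.* (i) By [CI], the group $A_0(X_w)$ is the direct sum of a divisible group and $(\mathbf Z/2)^{\max(s_w-1,0)}$. Corollary 1 now computes $A_0(X)/2$. It also shows that $2A_0(X)=2mA_0(X)$ for all $m\ge1$. So $2A_0(X)$ is divisible, and hence is a direct summand.

(ii) For $n$ prime to $p$, the group $A_0(X_w)/n$ is isomorphic to the corresponding group of the special fibre [SS]. The latter is zero by unramified class field theory [KS1] and smooth proper base change. Apply Corollary 1. QED

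## 3. Reduction to rational points

The injectivity of (2.2) will follow once we turn the problem of dividing a cycle into that of finding a rational point on a geometrically integral variety. The essential point is that the relations given at the different places must all yield points of the *same* irreducible variety.

**Proposition.** *Let $k$ be a field of characteristic zero, and let $X$ be a smooth, projective, geometrically integral $k$-variety of positive dimension. Let $z$ be a zero-cycle on $X$ of degree divisible by $n$. Suppose that $\theta\in T(z)(k)$ is algebraic over each of the finite extensions $F_1,\dots,F_r$ of $k$, where $r\ge1$. Then there is a smooth geometrically integral $k$-variety $Z$ such that*

(a) *$\theta$ is algebraic over every extension $F$ of $k$ for which $Z(F)\ne\emptyset$;*

(b) *$Z$ has an $F_i((\tau))$-point for every $i$.*

We postpone the proof to Section 4.

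*End of the proof of the theorem.* Let $z$ represent an element of the kernel of (2.2). Then some $\theta\in T(z)(K)$ is algebraic over every $K_w$. We may assume that $X$, $z$ and $\theta$ are defined over $k$.

Let $v\in S$. We first show that $\theta$ is algebraic over a finite extension $F_v$ of $k$ contained in $k_v$. A relation over $k_v$ with invariant $\theta$ is defined over a finitely generated subfield of $k_v$. This subfield is the function field of a smooth integral $k$-variety $B$.

After shrinking $B$, the relation extends to a smooth projective family of curves over $B$. We may assume that the support of $\operatorname{div}(f)$ is finite étale over $B$, and that so is the union of its image in $X\times B$ with the support of $z$. The invariants of the fibres then define a morphism $B\to T(z)$, which is constant with value $\theta$. Now $B(k_v)\neq\emptyset$. By étale coordinates and the implicit function theorem, $B$ has a closed point whose residue field $F_v$ embeds in $k_v$. This proves the claim.

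Apply the proposition to the fields $F_v$, $v\in S$. The resulting variety $Z$ has a $k_v((\tau))$-point. A smooth compactification of $Z$ therefore has a $k_v$-point, and by the implicit function theorem so does $Z$. By (MB) we have $Z(K)\ne\emptyset$. Hence $\theta$ is algebraic over $K$, and the class of $z$ is divisible by $n$ in $CH_0(X_K)$. QED

*Remark.* A relation for $z$ over a finite extension $F/k$ can be regarded as a relation for $[F:k]\,z$ over $k$. So $z$ is divisible by $n$ over $k$ itself as soon as $Z$ has a zero-cycle of degree prime to $n$. This is what (MB) does not provide.

## 4. Roots of line bundles on hyperplane sections

In this section we prove the proposition. There are four steps.

(1) We put the given relations on a nodal curve, and embed this curve in a smooth $k$-surface $Y$ mapping to $X$.

(2) We define $Z$ by means of $n$-th roots of $\mathcal O(z)$ on the smooth members of a linear system on $Y$.

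(3) We show that $Z$ is geometrically integral.

(4) We deform the nodal curve to a smooth member of this system, in such a way that the relations survive.

We may change $z$ by a multiple of $n$. We may also add to $z$ the divisor of a function on a $k$-curve in $X$, and add the corresponding invariant to $\theta$. So we assume that one coefficient of $z$ equals $1$, and that none of its non-zero coefficients is divisible by $n$. Let $\Sigma$ be the support of $z$, and put $L=F_1\times\dots\times F_r$.

*Step (1).*

**Lemma 1.** *There are a reduced projective $L$-curve $D$, a morphism $g:D\to X_L$, an invertible rational function $f$ on $D$, and a lifting $\lambda_0$ of $\Sigma_L$ to the smooth locus of $D$, with the following properties.*

(i) *The irreducible components of $D$ are smooth, the singularities of $D$ are ordinary nodes, and every component contains a node.*

(ii) *At each node, $f$ has a simple zero on one branch and a simple pole on the other.*

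(iii) *Away from the nodes, $\operatorname{div}(f)\equiv\lambda_{0*}z \pmod n$.*

(iv) *On the normalization of $D$, the function $f$ defines a relation for $z$ with invariant $\theta$.*

*Proof.* Start with a relation $(D_0,g,f_0)$ over $L$ with invariant $\theta$. By Bertini, for each closed point $P$ of $D_0$ there is a function with a simple zero at $P$, whose other zeros and poles are simple and avoid any given finite set. It follows that on each component of $D_0$ the function $f_0$ is a product of functions having only simple zeros and poles.

Replace each component by several copies of itself, one for each factor, and discard the components on which the function is constant. This does not change the invariant. So we may assume that $f_0$ has only simple zeros and poles, and is non-constant on every component.

Let $B$ be the support of $\operatorname{div}(f_0)$, and put $\Sigma'=g(B)$. Our assumption on the coefficients of $z$ implies that $\Sigma'\supset\Sigma_L$. For $x\in\Sigma'$ let $B_x$ be the part of $B$ above $x$, and let $m_x$ be the coefficient of $x$ in $g_*\operatorname{div}(f_0)$.

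Embed the finite étale $\kappa(x)$-scheme $B_x$ in $\mathbf A^1_{\kappa(x)}$. Glue $\mathbf P^1_{\kappa(x)}$ to $D_0$ along $B_x$, and map this line to $x$. On the line choose a function with divisor $m_x\cdot\infty-\operatorname{div}(f_0)|_{B_x}$. Doing this for every $x\in\Sigma'$ gives $D$ and $f$. For $x\in\Sigma_L$ let $\lambda_0(x)$ be the point $\infty$ of the line above $x$.

Properties (i), (ii) and (iii) hold by construction. The new lines are contracted by $g$, so they do not contribute to the invariant. This gives (iv). QED

From now on we regard $D$ as a $k$-scheme. The lifting $\lambda_0$ is only defined over $L$, so we include it in a family of liftings defined over $k$. Put $\Lambda=\mathbf P^1_\Sigma$, and choose a closed embedding $\Sigma_L\subset\Lambda$ over $\Sigma$. Glue $D$ to $\Lambda$ along $\Sigma_L$ by means of $\lambda_0$. The result is a projective nodal $k$-curve $N=D\cup\Lambda$ with a morphism $g:N\to X$.

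**Lemma 2.** *The curve $N$ embeds in a smooth, projective, geometrically integral $k$-surface $Y$ with the following properties. The morphism $g$ extends to $g:Y\to X$, the map $g_*:H_1(\overline Y)\to M$ is an isomorphism, and $\mathcal O_Y(-D)|_D$ is an $n$-th power in $\operatorname{Pic}(D)$.*

*Proof.* Embed $N$ in $X\times\mathbf P^q$ over $X$, for some $q\ge3$. A nodal curve in a smooth projective variety of dimension at least three lies on smooth hypersurface sections of large degree ([AK], Thm. 7). Taking successive sections we reach a smooth surface $Y_0\supset N$. By the Lefschetz theorem, $Y_0$ is geometrically connected and $H_1(\overline Y_0)=M$.

For large $m$, a general section of $\mathcal O_{Y_0}(D)|_D\otimes\mathcal O_D(nm)$ has a reduced zero scheme which avoids the nodes of $N$. Let $Y$ be the blow-up of $Y_0$ in this scheme. The strict transform of $N$ is isomorphic to $N$, and $\mathcal O_Y(-D)|_D\simeq\mathcal O_D(nm)$. QED

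*Step (2).* Let $H=A^n$, where $A$ is a sufficiently high power of an ample line bundle on $Y$. We shall impose finitely many positivity conditions on $A$. They depend only on $Y$, $N$, $f$ and one fixed lifting of $\overline\Sigma$ to $\overline\Lambda$.

Let $U$ be the variety of pairs $(\lambda,C)$, where $\lambda$ is a section of $\Lambda\to\Sigma$ and $C\in|H|$ is a smooth curve containing $\lambda(\Sigma)$. It is a dense open subset of a projective bundle over the Weil restriction $R_{\Sigma/k}\mathbf P^1$. Hence it is smooth and geometrically integral.

Let $\mathcal R\to U$ be the closed subscheme of the relative Picard scheme which parametrizes the $n$-th roots of $\mathcal O_C(\lambda_*z)$. It is finite and étale over $U$. The identification (2.1) holds in families, and $g$ maps every pair $(C,\lambda(\Sigma))$ to the fixed pair $(X,\Sigma)$. Thus $g_*$ defines a morphism $\mathcal R\to T(z)$.

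Let $\mathcal R_\theta$ be the fibre of this morphism over $\theta$. By the Lefschetz theorem and Lemma 2, the map $H_1(\overline C)\to M$ is surjective. So $\mathcal R_\theta\to U$ is a finite étale covering whose fibres are torsors under
$$V=\operatorname{Ker}\big[H_1(\overline C)\to H_1(\overline Y)\big].$$

Fix a large integer $m$. Let $Z$ be the scheme of quadruples $(\lambda,C,\mathcal L,E)$, where $(\lambda,C,\mathcal L)\in\mathcal R_\theta$ and $E$ is an effective divisor on $C$ in the class $\mathcal L\otimes H^m$. By Riemann–Roch, $Z\to\mathcal R_\theta$ is smooth and proper, and its geometric fibres are projective spaces. In particular, $Z$ is smooth.

Take an $F$-point of $Z$, and an $F$-rational divisor $h$ in the class $H|_C$. The $F$-rational divisor $\lambda_*z-n(E-mh)$ is principal over $\overline F$, and hence over $F$. A function with this divisor is a relation for $z$ with invariant $\theta$. This proves part (a) of the proposition.

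*Step (3).*

**Lemma 3.** *The variety $\mathcal R_\theta$ is geometrically connected. Consequently $Z$ is geometrically integral.*

*Proof.* We may work over $\mathbf C$. Take the fixed lifting $\lambda$. Let $P_1,\dots,P_l$ be the points of $\lambda(\overline\Sigma)$, numbered so that $P_1$ has coefficient $1$ in $\lambda_*z$. Let $U_\lambda$ be the fibre of $U$ over $\lambda$. For $C\in U_\lambda$, the group $\pi_1(U_\lambda,C)$ acts by affine transformations on the $H_1(C,\mathbf Z/n)$-torsor
$$T_C(\lambda_*z)\subset H_1(C,\{P_1,\dots,P_l\};\mathbf Z/n).$$
It is enough to show that its image contains all translations by elements of $V$.

Let $\widehat Y$ be the blow-up of $Y$ in the points $P_i$. Then $U_\lambda$ is the space of smooth members of a very ample linear system on $\widehat Y$. We use two classical facts [L]. The kernel of the surjection $H_1(C,\mathbf Z)\to H_1(\widehat Y,\mathbf Z)=H_1(Y,\mathbf Z)$ is generated by the vanishing cycles of degenerations to members with one node. Moreover, these cycles are conjugate up to sign under $\pi_1(U_\lambda,C)$. By right exactness of the tensor product, their reductions modulo $n$ generate $V$.

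The elements of $V$ which occur as translations form a subgroup stable under monodromy. So it suffices to find the translation by one vanishing cycle.

Choose sections $s_1,s_2,s_3$ of $H$ vanishing at all the $P_i$, as follows. The curve $s_1=0$ has an ordinary node at $P_1$ and no other singularity, and the differentials of $s_2$ and $s_3$ at $P_1$ are independent. Consider the curves $s_1+as_2+bs_3=0$ for small $(a,b)$.

By the Morse lemma with parameters, near $P_1$ these curves are given by $xy=q(a,b)$, in coordinates $x,y$ depending on $(a,b)$. Let $(x_1,y_1)$ be the coordinates of $P_1$, so that $q=x_1y_1$. At $P_1$ we have $a\,ds_2+b\,ds_3=y_1\,dx+x_1\,dy$. Hence $x_1,y_1$ are local coordinates on the space of parameters.

Take $C$ in this family with $x_1y_1\ne0$. Near $P_1$ it is an annulus containing $P_1$; let $\delta$ be the class of its core. If one of $x_1,y_1$ tends to zero and the other is fixed, the curve acquires a single node, distinct from the $P_i$. The two vanishing circles $\delta'$ and $\delta''$ obtained in this way are parallel to the core, and lie on opposite sides of $P_1$.

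By the Picard–Lefschetz formula, the loops around the two coordinate axes act on relative homology by
$$\gamma\mapsto\gamma+\langle\gamma,\delta'\rangle\,\delta\qquad\text{and}\qquad\gamma\mapsto\gamma+\langle\gamma,\delta''\rangle\,\delta .$$
Up to sign, $\langle\gamma,\delta'-\delta''\rangle$ is the coefficient of $P_1$ in $\partial\gamma$. This coefficient is $1$ for $\gamma\in T_C(\lambda_*z)$. So the quotient of the two loops acts on $T_C(\lambda_*z)$ as translation by $\pm\delta$. QED

*Step (4).* We first complete $D$ to a member of $|H|$, taking care of the position of the new nodes.

**Lemma 4.** *There is a smooth curve $D'\in|H(-D)|$ which meets $D$ transversally, away from the nodes of $D$ and from $\lambda_0(\Sigma_L)$. It can be chosen so that at every $P\in D\cap D'$ the function $f$ is a unit and $f(P)$ is an $n$-th power in $\kappa(P)$.*

*Proof.* By Lemma 2 we have $H(-D)|_D=\mathcal N^n$, where $\mathcal N$ is as ample as we wish. Choose a section $\beta$ of $\mathcal N$, non-zero on every component, such that $f\beta^n$ is a regular section of $\mathcal N^n$ vanishing at the nodes.

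Let $\Phi\subset D$ be the finite set consisting of the nodes, the points of $\lambda_0(\Sigma_L)$, the zeros and poles of $f$, and the zeros of $\beta$. Choose a section $\alpha$ of $\mathcal N$ with no zero in $\Phi$.

The function $f\beta^n/\alpha^n$ vanishes at the nodes, so by Lemma 1 (i) it is non-constant on every component. Hence for all but finitely many $c\in k^*$ the section
$$\nu=c^n\alpha^n-f\beta^n$$
has a reduced zero scheme disjoint from $\Phi$. At its zeros we have $f=(c\alpha/\beta)^n$.

We may assume that $H(-2D)$ is very ample and that $H^1(Y,H(-2D))=0$. Then $\nu$ extends to a section of $H(-D)$. The zero locus of a general extension is smooth away from $D$ by Bertini. It is smooth and transversal to $D$ at the zeros of $\nu$, because these zeros are simple. QED

Let $C_0=D\cup D'$ be given by $s=0$, where $s\in H^0(Y,H)$. At each node $P$ of $D$ choose local equations $x,y$ of the two components, and a trivialization of $H$ in which $s=xy$. By Lemma 1 (ii) we can name the components so that
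$$f=a_P\,y+\cdots\ \text{ on }x=0,\qquad f=b_P\,x^{-1}+\cdots\ \text{ on }y=0,$$
with $a_P,b_P\in\kappa(P)^*$.

Choose a section $u\in H^0(Y,H)$ which vanishes on $\lambda_0(\Sigma_L)$, has no zero in $D\cap D'$, and satisfies
$$u(P)=b_P/a_P\quad\text{at each node }P\text{ of }D. \tag{4.1}$$
This is possible because the values are prescribed only on a finite set which does not depend on $H$. The sections vanishing on this set generate $H$ elsewhere.

Now let $F$ be one of the fields $F_i$, and put $R=F[[\tau]]$. Define $\mathcal C\subset Y\times_k\operatorname{Spec}R$ by the equation
$$s=\tau^n u .$$
The curve $C_0$ is smooth at the base points of the pencil spanned by $s$ and $u$. So the generic fibre $C_\eta$ is smooth by Bertini. Thus $\mathcal C$ is smooth over $R$ away from the nodes of its special fibre $C_{0,F}$, and it is normal.

The curve $D^1=D\times_LF$ is a union of connected components of $D\times_kF$. Let $f^1$ be the rational function on $C_{0,F}$ which equals $f$ on $D^1$ and $1$ on all other components. From $\lambda_0$ we obtain a map $\lambda:\Sigma_F\to D^1$, which is also a section of $\Lambda_F\to\Sigma_F$.

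The image of $\lambda$ consists of base points of the pencil. Therefore $(\lambda,C_\eta)$ is an $F((\tau))$-point of $U$, and $\lambda_*z$ extends to a constant Cartier divisor $\mathfrak z$ in the smooth locus of $\mathcal C$. We shall construct an $n$-th root of $\mathcal O(\mathfrak z)$ on $C_\eta$.

Let $P$ be a node of $D^1$. Near $P$ the scheme $\mathcal C$ is given by $xy=\tau^nu$. Let $W$ be the component $x=\tau=0$ of the special fibre. In $\operatorname{Spec}\mathcal O_{\mathcal C,P}$ we have
$$\operatorname{div}(x)=nW,\qquad \operatorname{div}(x+\tau)=W+\Delta_P,$$
where $\Delta_P$ is the horizontal prime divisor given by $x+\tau=y+\tau^{n-1}u=0$. Since $R$ is complete, the closure of $\Delta_P$ in $\mathcal C$ meets the special fibre only at $P$. Hence $n\Delta_P$ is a Cartier divisor on $\mathcal C$, with local equation $\psi=(x+\tau)^n/x$. Since $\tau^n/x=y/u$, we find that
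$$\psi\equiv x^{n-1}+y/u\pmod\tau. \tag{4.2}$$

Put $\Delta=\sum\Delta_P$, the sum being taken over the nodes of $D^1$, and let $\mathfrak D=\mathfrak z+n\Delta$. Let $\mathfrak D_0$ be the restriction of this Cartier divisor to $C_{0,F}$. We claim that
$$\mathfrak D_0-\operatorname{div}(f^1)=nE_0 \tag{4.3}$$
for some *Cartier* divisor $E_0$ on $C_{0,F}$.

This can be checked one point at a time. At smooth points it follows from Lemma 1 (iii). At a node, a pair of units on the two branches is a unit of the local ring precisely when the two values agree. There are three kinds of nodes.

* Let $P$ be a node of $D^1$. By (4.2), on the branch $x=0$ we have $f/\psi=fu/y$, a unit with value $a_Pu(P)$. On the branch $y=0$ we have $f/\psi=x^{-n}\cdot xf$, where $xf$ is a unit with value $b_P$. By (4.1) the two values agree. So $f/\psi$ is the product of a unit and an $n$-th power.
* At a point of $D^1\cap D'$ the values of $f^1$ on the two branches are $f(P)$ and $1$. By Lemma 4, the function $f^1$ is again the product of a unit and an $n$-th power.
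* Near the remaining nodes, $f^1=1$ and $\mathfrak D_0=0$.

This proves (4.3).

By Grothendieck's existence theorem, $\operatorname{Pic}(\mathcal C)$ is the inverse limit of the Picard groups of the reductions of $\mathcal C$ modulo the powers of $\tau$. The curve $C_{0,F}$ is reduced and geometrically connected, so the transition maps are surjective with kernel the vector space $H^1(C_{0,F},\mathcal O)$. Hence $\operatorname{Pic}(\mathcal C)\to\operatorname{Pic}(C_{0,F})$ is surjective with uniquely divisible kernel.

By (4.3) there is therefore a line bundle $\mathcal M$ on $\mathcal C$ such that
$$\mathcal M^n\simeq\mathcal O(\mathfrak D),\qquad \mathcal M|_{C_{0,F}}\simeq\mathcal O(E_0). \tag{4.4}$$
The line bundle $\mathcal L=\mathcal M|_{C_\eta}(-\Delta)$ is an $n$-th root of $\mathcal O(\lambda_*z)$ on $C_\eta$. It defines an $F((\tau))$-point of $\mathcal R$.

It remains to show that the image $\theta'$ of this point in $T(z)$ equals $\theta$. For this we pass to the strict henselization of $R$. Let $\mathcal S$ be the support of $\mathfrak D$, and let $j:\mathcal C\setminus\mathcal S\to\mathcal C$ be the inclusion.

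The first isomorphism in (4.4) defines a class $\xi\in H^1(\mathcal C\setminus\mathcal S,\mu_n)$. On the geometric generic fibre, $\xi$ is the restriction of the class attached to $\mathcal L$ by (2.1). On each component of the special fibre it is the Kummer class of $f^1$. Indeed, an isomorphism $\mathcal O(E_0)^n\simeq\mathcal O(\mathfrak D_0)$ is unique up to a constant, and (4.3) provides one.

Take $\chi\in H^1_c(\overline X\setminus\overline\Sigma,\mathbf Z/n)$. Let $\Sigma''\subset\overline X$ be the image of the special fibre of $\mathcal S$; it is a finite set containing $\overline\Sigma$. Lift $\chi$ to $H^1_c(\overline X\setminus\Sigma'',\mathbf Z/n)$, and pull the lift back to the special fibre of $\mathcal C$. By proper base change the result extends to a class $\widetilde\chi\in H^1(\mathcal C,j_!\mathbf Z/n)$. Again by proper base change, $\widetilde\chi$ maps to $g^*\chi$ in the cohomology of $\mathcal C$ relative to the support of $\mathfrak z$.

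Consider the cup product $\xi\cup\widetilde\chi\in H^2(\mathcal C,j_!\mu_n)$. Its trace on the geometric generic fibre is $\theta'(\chi)$. Its trace on the special fibre is the sum of the traces on the components, which is $\theta(\chi)$ by Lemma 1 (iv). The trace map of a flat family of curves commutes with base change ([SGA4], XVIII, Prop. 1.1.6). Hence $\theta'(\chi)=\theta(\chi)$ for all $\chi$, that is, $\theta'=\theta$.

Thus $(\lambda,C_\eta,\mathcal L)$ is an $F((\tau))$-point of $\mathcal R_\theta$. The line bundle $\mathcal L\otimes H^m$ is defined over $F((\tau))$ and has a non-zero section, so this point lifts to $Z$. This proves part (b), and completes the proof of the proposition. QED

## References

[AK] A. Altman and S. Kleiman. *Bertini theorems for hypersurface sections containing a subscheme.* Comm. Algebra **7** (1979) 775–790.

[BB] M. Bhargava and A. Burungale. *A Diophantine definition of $\mathbf Z$ in $\mathbf Q$.* arXiv:2611.16130.

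[CCC] L. Caporaso, C. Casagrande and M. Cornalba. *Moduli of roots of line bundles on curves.* Trans. Amer. Math. Soc. **359** (2007) 3733–3768.

[CT] J.-L. Colliot-Thélène. *L'arithmétique du groupe de Chow des zéro-cycles.* J. Théor. Nombres Bordeaux **7** (1995) 51–73.

[CI] J.-L. Colliot-Thélène and F. Ischebeck. *L'équivalence rationnelle sur les cycles de dimension zéro des variétés algébriques réelles.* C. R. Acad. Sci. Paris **292** (1981) 723–725.

[CS] J.-L. Colliot-Thélène and J.-J. Sansuc. *On the Chow groups of certain rational surfaces: a sequel to a paper of S. Bloch.* Duke Math. J. **48** (1981) 421–447.

[HW] Y. Harpaz and O. Wittenberg. *On the fibration method for zero-cycles and rational points.* Ann. of Math. **183** (2016) 229–295.

[KS1] K. Kato and S. Saito. *Unramified class field theory of arithmetical surfaces.* Ann. of Math. **118** (1983) 241–275.

[KS2] K. Kato and S. Saito. *Global class field theory of arithmetic schemes.* Contemp. Math. **55** (1986) 255–331.

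[K] J. Kollár. *Rationally connected varieties over local fields.* Ann. of Math. **150** (1999) 357–367.

[L] K. Lamotke. *The topology of complex projective varieties after S. Lefschetz.* Topology **20** (1981) 15–51.

[MB] L. Moret-Bailly. *Groupes de Picard et problèmes de Skolem. II.* Ann. Sci. École Norm. Sup. **22** (1989) 181–194.

[O] OpenAI. *Hilbert's tenth problem over the rational numbers.* Preprint (2026), github.com/openai/math.

[P] B. Poonen. *Insufficiency of the Brauer–Manin obstruction applied to étale covers.* Ann. of Math. **171** (2010) 2157–2169.

[Sa] S. Saito. *Some observations on motivic cohomology of arithmetic schemes.* Invent. Math. **98** (1989) 371–404.

[SS] S. Saito and K. Sato. *A finiteness theorem for zero-cycles over $p$-adic fields.* Ann. of Math. **172** (2010) 1593–1639.

[ScS] F. Scavia and F. Suzuki. *Vanishing of degree 3 unramified cohomology over finite fields.* arXiv:2609.36188.

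[Sc] C. Schoen. *An integral analog of the Tate conjecture for one dimensional cycles on varieties over finite fields.* Math. Ann. **311** (1998) 493–500.

[SGA4] M. Artin, A. Grothendieck and J.-L. Verdier. *Théorie des topos et cohomologie étale des schémas. III.* Lecture Notes in Math. **305**, Springer (1973).

[Sk] A. N. Skorobogatov. *Beyond the Manin obstruction.* Invent. Math. **135** (1999) 399–424.

[TX] Z. Tian and Z. Xu. *Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties.* arXiv:2612.03876.

[W] O. Wittenberg. *Zéro-cycles sur les fibrations au-dessus d'une courbe de genre quelconque.* Duke Math. J. **161** (2012) 2113–2166.
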